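# The FKP Internet Model: Degree Sequence and Frontier

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fabrikant, Koutsoupias and Papadimitriou [ICALP'02] proposed that the heavy-tailed degrees of the Internet arise from optimization. In their model, $n$ random points arrive in the unit square, and each attaches to the earlier point that minimizes $\alpha$ times the distance plus the number of hops to the root. They proved a power-law lower bound on the degree sequence. Berger, Bollobás, Borgs, Chayes and Riordan [ICALP'03] then showed that almost all nodes are leaves. It remained open which law, if any, the other nodes obey.

We answer this question for all $2\le\alpha\le n^{1/2-\eta}$, where $\eta>0$ is arbitrary. With high probability, the number of nodes with at least $k$ children is $\Theta(\alpha\sqrt{n/k})$ for all $1\le k\le (n/\alpha^2)^{1-\eta}$, and we determine it up to a factor $1+o(1)$. In particular there are $\Theta(\alpha\sqrt n)$ non-leaves. Their degree distribution converges to a limit that does not depend on $\alpha$ and has tail exponent $1/2$. The limit is described by a random packing process in the hyperbolic half-plane.

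## 1 Introduction

Faloutsos, Faloutsos and Faloutsos [7] reported that the degrees of the Internet approximately follow a power law. Many random graph models have since been proposed to explain this. To compare such a model with data, or with another model, one needs to know which degree sequence it produces.

**Explanations of power laws.** The best understood mechanism is preferential attachment [1], whose degree sequence was determined by Bollobás, Riordan, Spencer and Tusnády [4]. A competing view, due to Carlson and Doyle [5], is that power laws result from optimization. Fabrikant, Koutsoupias and Papadimitriou [6] turned this view into a network model, now called the FKP model. A new node wants both a short cable and a central position, and a parameter $\alpha$ weighs the first objective against the second.

**The FKP model.** For $4\le\alpha=o(\sqrt n)$, the authors of [6] proved a lower bound of power-law form on the expected number of nodes of large degree. Berger, Bollobás, Borgs, Chayes and Riordan [2] showed that the degree sequence is nevertheless not a power law in the usual sense. In almost all of this range, all but $o(n)$ nodes are leaves, and many nodes have nearly maximum degree. Exact results are known for a one-dimensional variant that reduces to preferential attachment [3]. The limiting case $\alpha=\infty$, the on-line nearest neighbour tree, has exponential degree tails [10]. For the planar model itself, to our knowledge, neither the exponent of the degree sequence nor the order of the number of non-leaves has been determined.

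**Our contribution.** We determine both, for constant $\alpha$ and for every polynomial scaling of $\alpha$ below $\sqrt n$. We give matching upper and lower bounds, and in fact an asymptotic formula, which holds with high probability. It shows that the model does obey a power law once the leaves are removed.

The proof shows that nearly all non-leaves accumulate along a system of circular arcs, which we call the frontier. Close to the frontier the model is a sequential packing with horodiscs. The main difficulty is that the frontier is created by the process itself, and a frontier that kept moving would produce more non-leaves. We prove that it stops moving very early.

## 2 Model & Results

We scale the unit square by $\alpha$. Throughout, $B(x,r)$ is an open Euclidean disc and $|S|$ is the area of a planar set $S$.

**Definition 1 (FKP tree).** Let $x_1,\dots,x_n$ be independent uniform points of $Q=[0,\alpha]^2$, called *nodes*. The root $x_1$ has hop count $h(x_1)=0$. The *cost* of a node $v$ at a location $x$ is $h(v)+|x-v|$. For $i\ge2$, the parent of $x_i$ is the earlier node $p$ of least cost at $x_i$, and $h(x_i)=h(p)+1$.

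Let $\rho=n/\alpha^2$ be the density of nodes, and let $N_k$ be the number of nodes with at least $k$ children. The *cell* of a node $v$ is the set of locations in $Q$ at which $v$ is the unique node of least cost. The *frontier* is the set of locations that lie in the cell of a node and at distance exactly $1$ from that node. It is a finite union of circular arcs, and we write $L$ for its length.

We fix $0<\eta<1/2$ and assume from now on that
$$2\le\alpha\le n^{1/2-\eta}.$$
"With high probability" (whp) refers to $n\to\infty$. Our main result is the following.

**Theorem 2.1.** *There are positive absolute constants $\kappa_1,\kappa_2,\dots$, converging to a limit $\kappa\in(0,\infty)$, such that whp, simultaneously for all $1\le k\le\rho^{1-\eta}$,*
$$N_k=(1+o(1))\,\kappa_k\,L\,\sqrt{\rho/k}.$$

The constants are defined in (4.7). The next theorem gives the order of the only random factor.

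**Theorem 2.2.** *There is an absolute constant $c>0$ such that whp $c\alpha^2\le L\le2\alpha^2$.*

Together the two theorems give $N_k=\Theta(\alpha\sqrt{n/k})$. They also show that, for fixed $k$, the proportion of non-leaves with at least $k$ children converges in probability to $\kappa_k/(\kappa_1\sqrt k)$, whatever $\alpha$ is.

The exponent has a geometric explanation. A node at distance $y$ outside the frontier can receive children only if it keeps a distance of order $y$ from similar nodes. Such nodes are therefore spread like a packing of the hyperbolic half-plane, with about $L/y$ of them above height $y$. A node at height $y$ has a cell of area about $y^2$, and so about $\rho y^2$ children.

The step that makes this picture valid also describes the backbone of the tree.

**Theorem 2.3.** *For every fixed $\gamma>0$, whp every node that has a grandchild is among the first $\alpha^2n^\gamma$ nodes.*

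Since $\eta$ is arbitrary, our results leave out only two boundary windows: $\alpha=n^{1/2-o(1)}$, and degrees $k\ge\rho^{1-o(1)}$. We do not treat these, and we have no closed form for $\kappa$.

## 3 Properties of the Model

We let nodes be born according to a Poisson process $\Pi$ of unit intensity on $Q\times(0,\infty)$, and write $t_v$ for the birth time of $v$. The first $n$ nodes form the FKP tree, and whp the $n$-th is born at time $(1\pm n^{-1/3})\rho$. We only consider times up to $2\rho$.

Put $\ell=\log n$. The letters $c,C$ denote positive absolute constants that may change from line to line. Expected numbers of tuples of points are computed by the Mecke formula [9, Chapter 4].

Let $f_t(x)$ be the least cost at $x$ at time $t$. This function is $1$-Lipschitz in $x$. Cells shrink with time, and they partition $Q$ up to a null set. By the triangle inequality, a cell that contains $x$ also contains the segment from its node to $x$.

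A node $u$ with parent $p$ has *excess* $\delta(u)=|u-p|-1$, and it is *live* if $\delta(u)>0$. A non-root node that is not live costs at least as much as its parent everywhere, so it has no children. These facts about cells and short edges go back to [6, 2].

We call a non-root node $u$ *disruptive* if there is $z\in Q$ with $|z-u|\le1$ and $f_{t_u-}(z)>h(u)+1$.

**Lemma 3.1.**

(a) *Disruptive nodes are live.*

(b) *The cell of a non-root node $u$ that is not disruptive lies in $B(u,1)$. In particular, the parent of a live node is the root or is disruptive.*

(c) *Whp all hop counts are at most $5\ell$.*

(d) *Let a segment in $Q$ contain a point $b$ at distance at least $y$ from both ends, where $y\le1$. Then $Q$ contains one of the two half-discs of radius $y/3$ about $b$ that are bounded by the segment.*

*Proof.* (a) The parent of $u$ costs at most $h(u)+1+\delta(u)$ at $z$.

(b) Otherwise the cell contains a point at distance exactly $1$ from $u$, and we can take this point as $z$.

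(c) If $p$ is the parent of $u$ and $w$ is the nearest earlier node, then $h(p)\le h(w)$. So $h(u)$ is at most the depth of $u$ in the on-line nearest neighbour tree, which is known to be logarithmic (see [10]). Here is a short argument. By exchangeability, the path from the $i$-th node to the root of that tree is $i=i_0>\dots>i_j=1$ with probability $\prod_{l<j}(i_l-1)^{-1}$. Hence $\mathbb E\,2^{\mathrm{depth}}=i$. Apply Markov's inequality to each of the first $3n$ nodes.

(d) As $\alpha\ge2$, the square contains $b+ye$ for a coordinate direction $e$ that makes an angle of at least $\pi/4$ with the line of the segment. Now use convexity and $\sin(\pi/8)>1/3$. ∎

Our second lemma is used throughout. Informally, it says that a disc which nearly touches the frontier cannot stay free of nodes for long, because many nodes would be needed in the narrow cusp below it.

A *height function* is either $\psi(x)=|x-p|-\varrho$, for a point $p$ and a radius $\varrho$, or $\psi(x)=x_2$, in which case we put $\varrho=\infty$. Let $B=B(o,y)$ with $y\le\varrho$ and $\psi(o)=(1+\sigma)y$, where $\sigma\ge0$ is called the *slack*. We say that $B$ is *screened* during a time interval $I$ if every point $w\in B$ born in $I$ has an earlier point $v\notin B$ with $|w-v|\le\psi(w)$.

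Consider the disc of radius $y/3$ about the lowest point of $B$, cut in two by the line through that point and $o$. In the next lemma the Poisson process may have any intensity that is at most one everywhere and equals one on one of these halves. If $p,o\in Q$, this holds for $\Pi$ by Lemma 3.1(d).

**Lemma 3.2.** *Let $I=(t-\Delta,t)\subset(0,\infty)$, let $m\ge8$ be an integer, and put $X=m^3/(\Delta y^2)$. If*
$$(\Delta y^2)^3\ge2400\,m^8\,ty^2\qquad\text{and}\qquad\sigma\le X^2,$$
*then $B$ is screened during $I$ with probability at most $Ce^{-cm}$. In particular, if $\sigma\le cs^{-1/2}$, then*
$$\Pr\big[B\text{ is screened during }(s/(2y^2),\,s/y^2)\big]\le Ce^{-cs^{1/4}}.\tag{3.1}$$

*Proof.* Measure lengths in units of $y$. Choose coordinates in which the lowest point of $B$ is the origin, $o=(0,1)$, and the good half-disc lies in $\{x_1\ge0\}$. Since $t\ge\Delta$, the hypothesis gives $X\le1/m$. Consider the boxes and the rectangle
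$$[(i-1)X/m,\,iX/m]\times[m^{-2},2m^{-2}]\quad(1\le i\le m),\qquad P=[-2X,2X]\times[-2X^2,4X^2].$$
The boxes lie in $B$ and in the half-disc. Call $B$ *certified* if at least $m/2$ boxes receive a point during $I$, and $P$ receives fewer than $m/36$ points before time $t$. Each box receives one point on average, and $P$ receives at most $m/100$ on average. By Chernoff bounds, $B$ is certified with probability at least $1-Ce^{-cm}$.

We show that a certified disc is not screened. Let $w$ lie in a box, so that $\psi(w)\le w_2+\sigma+w_1^2/2\le w_2+2X^2$. Let $v\notin B$ satisfy $|w-v|\le\psi(w)$. Then $-2X^2\le v_2\le v_1^2$. With $d=|v_1-w_1|$ we get
$$d^2\le(w_2+2X^2)^2-(w_2-v_2)^2\le8m^{-2}(v_2+2X^2)\le8m^{-2}(4X^2+2d^2).$$
Thus $d\le8X/m$ and $v\in P$. A given $v$ can therefore be used for at most $18$ boxes, and screening would need at least $m/36$ points in $P$.

For (3.1), take $m=\lfloor(s^2/19200)^{1/8}\rfloor$. The bound is trivial if $m<8$. ∎

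We apply this to the tree through the following observation. Let $p$ be a node, let $\psi(x)=|x-p|-1$, and suppose that $y\le1/4$ and $\sigma\le1$. Then
$$\begin{gathered}\text{if no node of hop count at most }h(p)+1\text{ is born in }B\text{ before time }t,\\ \text{then }B\text{ is screened during }(t_p,t).\end{gathered}\tag{3.2}$$
Indeed, a point $w\in B$ born in this interval has a parent $v$ with $h(v)\ge h(p)+1$ and $h(v)+|w-v|\le h(p)+1+\psi(w)$. As $\psi(w)<1$, we get $h(v)=h(p)+1$. Hence $v\notin B$ and $|w-v|\le\psi(w)$.

Define
$$\varepsilon(t)=\ell^{9/4}t^{-1/2},\qquad\theta=\ell^{-1/4}.$$

**Lemma 3.3.** *Fix $\gamma>0$. Whp the following hold for every node $u$ born at a time $t\in[n^\gamma,2\rho]$, with parent $p$.*

(a) *If $t_p\le(1-\theta)t$, then $\delta(u)\le\varepsilon(t)$.*

(b) *If $u$ is live and $t_p\le t/\ell^6$, then all children of $u$ lie within distance $\ell^5t^{-1/2}$ of $u$.*

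*Proof.* (a) Suppose not. Let $y=\varepsilon(t)$, and let $o$ be the point of the segment $[p,u]$ with $\psi(o)=y$. It lies in the cell of $p$ just before time $t$, so (3.2) applies to $B(o,y)$. Use Lemma 3.2 with $\Delta=\theta t$ and $m=\lfloor\ell^{33/32}/3\rfloor$. The resulting probability is $n^{-\omega(1)}$, and the expected number of pairs $(p,u)$ is $O(n^2)$.

(b) Suppose that a child $x$ is further away than $y=\ell^5t^{-1/2}$. Let $o\in[u,x]$ be at distance $y$ from $u$. It lies in the cell of $u$ just before $x$ is born. So $B(o,y)$ contains no node of hop count at most $h(u)$ at that time, and $y<\psi(o)\le y+\delta(u)$. By (a), the slack is at most $\ell^{-11/4}$. Apply (3.2) and (3.1) with $s=\ell^5$, and sum over triples $(p,u,x)$. ∎

## 4 Proofs of the Main Results

We first show that disruptive nodes stop appearing early. This fixes the frontier and reduces the model near it to a local rule. We then analyze that rule in the half-plane, and finally sum along the frontier.

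Two techniques are borrowed. Labels in the half-plane are determined by tracing dependencies backwards in time, as Penrose and Yukich [11] do for random sequential packing. In the final count we discard a few nodes of long range, so that the rest have only local influence. Gugelmann, Panagiotou and Peter [8] use this device for the degrees of random hyperbolic graphs.

We need the continuous-time form of Freedman's inequality (see [12]). If a martingale $Y$ with $Y_0=0$ has jumps of absolute value at most $b$ and predictable quadratic variation at most $V$ up to time $T$, then
$$\Pr\Big[\sup_{s\le T}|Y_s|\ge a\Big]\le2\exp\Big(-\frac{a^2}{2(V+ab)}\Big).\tag{4.1}$$

### 4.1 The Frontier Freezes

A disruptive node that is born long after its parent has small excess, by Lemma 3.3. An empty unit disc must then almost touch the frontier. The next lemma shows that the frontier cannot approach such a disc unnoticed. Somewhere along the way a small hole opens, and a node falls through it into the disc. The frontier depends on the past, so we find the hole with martingales.

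**Lemma 4.1.** *Fix $\gamma>0$. Whp no disruptive node $u$ born at a time $t\in[n^\gamma,2\rho]$ has a parent $p$ with $t_p\le(1-\theta)t$.*

*Proof.* For a power of two $t_*\in[n^\gamma,4\rho]$, put $\lambda=200\,\varepsilon(t_*)$. In *zoomed units* we measure lengths in units of $\lambda$ and times in units of $\lambda^{-2}$. The intensity is still one, and $t_*$ becomes $T=40000\,\ell^{9/2}$. Set
$$\beta=\ell^{-9/5},\qquad\Lambda=1+4\beta^{-2},\qquad H=\exp(\ell^{19/20}),\qquad M=\lfloor\lambda^{-1/10}/10\rfloor=n^{\Omega(1)}.$$

*Step 1: two likely events.* Use zoomed units. Fix $t_*$, an integer $h\le5\ell$, and a row of discs $K_1,\dots,K_M$ of radius $1$ whose centres are spaced $4$ apart on a line. One normal of the line is designated as upward. Let $A_i$ be the annulus of width $\beta^2$ surrounding $K_i$, and assume that $K_i\cup A_i\subset Q$. Near $K_i$ we use coordinates $\xi$ in which $K_i=B((0,1),1)$. We take the position and direction of the row from a grid of mesh $n^{-2}$, so that there are $n^{O(1)}$ choices in all.

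Let $G_s$ be the union of the cells, just before time $s$, of the nodes of hop count less than $h$. Let $A_i(s)$ be the set of points of $A_i\cap G_s$ at distance more than $\beta$ from every node of hop count $h$ born in $A_i$ before time $s$. Let $J_i(s)$ count the nodes $x$ with $t_x\le s$ and $x\in A_i(t_x)$. Call $K_i$ *clean* at time $s$ if no node $x$ with $t_x\le s$ lies in $K_i\cap G_{t_x}$. Then
$$W_i(s)=\mathbf 1\{K_i\text{ is clean at }s\}\;\Lambda^{J_i(s)}\exp\int_0^s\big(|K_i\cap G_{s'}|-(\Lambda-1)|A_i(s')|\big)\,ds'$$
is a local martingale with $W_i(0)=1$, because the integral compensates both kinds of jumps.

Stop each $W_i$ when it first reaches $H$ or more. The stopped processes are bounded martingales, and no two of them jump simultaneously. Their sum has jumps at most $\Lambda H=n^{o(1)}$ and predictable quadratic variation at most $CMT\Lambda^2H^2=Mn^{o(1)}$. By (4.1), the following holds with probability $1-n^{-\omega(1)}$.

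**(A)** The sum of the stopped processes is at least $M/2$ at all times up to $T$.

So does the next event, since given the past, each disc succeeds independently with probability $e^{-2\pi}\beta/4$.

**(B)** For every integer $j\le T$, if at least $\sqrt M$ discs are clean at time $j$, then one of them receives exactly one point during $(j,j+2]$. This point is born after time $j+1$ and satisfies $|\xi_1|\le\beta/2$ and $1/4\le\xi_2\le1/2$.

Assume (A) and (B) for all choices, together with Lemmas 3.1(c) and 3.3. Suppose that $u$ is a node as in the statement. The rest of the proof derives a contradiction and is deterministic.

*Step 2: the frontier is flat.* Return to the original units. Choose $t_*$ with $t\le t_*<2t$, so that $\delta(u)\le\lambda/100$. Let $h=h(u)$, and let $z$ witness that $u$ is disruptive. Then $2<|z-p|\le2+\delta(u)$, and
$$\text{no node of hop count at most }h\text{ is born in }B(z,1)\text{ before time }t.\tag{4.2}$$
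Let $o\in[p,z]$ be at distance $1$ from $z$, and take coordinates with $o=(0,0)$ and $z=(0,1)$. For $s<t$ put
$$\varphi_s(x)=\min\{h(q)+|x-q|:\ h(q)<h,\ t_q<s\}-h,\qquad d_s=\varphi_s(o).$$
Since $\varphi_s(z)>1$, we have $d_s>0$. In particular, every $q$ in this minimum is at distance more than $1$ from $o$. Moreover $d_s$ is non-increasing, and $d_s\le\lambda/100$ for $s>t_p$. If $x\in G_s$, then $\varphi_s(x)\le|x-v|$ for every node $v$ of hop count $h$ born before $s$.

Put $\omega=\lambda^{9/10}$ and let $x\in B(o,\omega)$. If $d_s>5\omega$, then $\varphi_s(x)>4\omega$. Otherwise the minimizing node $q$ for $x$ costs at most $h+7\omega$ at $o$, and more than $h+1$ at $z$. Write $o-q=De$ with $|e|=1$ and $D>1$. Then $|z-q|\ge D+1-7\omega$, while
$$|z-q|^2=(D+1)^2-D\,|e-(0,1)|^2.$$
So $|e-(0,1)|=O(\sqrt\omega)$, and the same holds for the minimizing node for $o$. Therefore, when $d_s\le5\omega$,
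$$\varphi_s(x)=d_s+x_2+O(\omega^{3/2}),\quad\text{and }[q,x]\text{ is within angle }O(\sqrt\omega)\text{ of vertical.}\tag{4.3}$$

From now on use zoomed units, also for $\varphi_s$ and $d_s$. Both errors in (4.3) are then $o(\beta^2)$.

Let $a\in[1/50,1/10]$ be a multiple of $5\beta$. Call a time $s$ *critical* for $a$ if $a-\beta^2<d_s\le a+2\beta$. No time is critical for two values of $a$. So we may fix $a$ whose critical times have total length at most $100\beta T$.

By Lemma 3.1(d), for one choice of sign the row of discs with lowest points $(\pm4i,-a)$, $1\le i\le M$, lies with its annuli in $Q\cap B(o,\omega/\lambda)$. Rounding it to the grid moves it by $o(\beta^2)$. Let $s_0\le t_p$ be the time at which $d_s$ drops to $a-\beta^2$ or below. On $K_i\cup A_i$ we have
$$\varphi_s\ge\xi_2-2\beta^2\quad(s\le s_0),\qquad\varphi_s\le\xi_2-\beta^2/2\quad(s_0<s<t).\tag{4.4}$$

*Step 3: no martingale is stopped by time $s_0$.* Let $s\le s_0$. On $A_i$ we have
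$$\xi_2\ge|\xi|^2/2-2\beta^2.\tag{4.5}$$
The nodes counted by $J_i$ have hop count exactly $h$, as nodes of smaller hop count are far from $o$. By (4.4) and (4.5), such a node at $\xi$ is at distance at least $\max\{\beta,|\xi|^2/2-4\beta^2\}$ from all earlier ones. Hence $O(\beta^{-1/2})$ of them have $|\xi|<\sqrt\beta$. For $\nu\ge\sqrt\beta$, only $O(1/\nu)$ of them have $\nu\le|\xi|<2\nu$. Summing over dyadic $\nu$ gives $J_i(s)=O(\beta^{-1/2})$.

Next we claim that
$$|K_i\cap G_s|\le(\Lambda-1)|A_i(s)|+46\beta\cdot\mathbf 1\{s\text{ is critical}\}.\tag{4.6}$$
Let $x\in K_i\cap G_s$ have coordinates $\xi$ and lie in the cell of $q$. The segment $[q,x]$ lies in that cell, and it crosses $A_i$ in a piece of length at least $\beta^2$.

Consider first those $x$ for which this piece is contained in $A_i(s)$. Use polar coordinates about the distant point $q$. A ray meets $K_i$ in length at most $2$, and the Jacobian varies by a factor less than $2$ on $K_i\cup A_i$. Summing over $q$, these $x$ have total area at most $4\beta^{-2}|A_i(s)|$.

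For any other $x$, the piece contains a point $x'$ within distance $\beta$ of a node $v\in A_i$ of hop count $h$. Then $\varphi_s(x')\le\beta$. By (4.3) and (4.4), the time $s$ is critical, and the local coordinates of $v$ satisfy $v_2\le3\beta$ and $|v_1-\xi_1|\le2\beta$.

Suppose that $|\xi_1|\ge10\beta$. Then (4.5) gives $v_2-2\beta^2\ge\xi_1^2/4$. Also $\xi_2-2\beta^2\le\varphi_s(x)\le|\xi-v|$. If $\xi_2\ge2\beta^2$, squaring this inequality yields
$$2\xi_2(v_2-2\beta^2)\le4\beta^2+v_2^2\le13\beta^2.$$
So $\xi_2\le26\beta^2/\xi_1^2$, which is also true if $\xi_2<2\beta^2$. These $x$ therefore have total area at most $40\beta+2\int_{10\beta}^\infty26\beta^2\xi_1^{-2}\,d\xi_1\le46\beta$. This proves (4.6).

Combining the two bounds,
$$\log W_i(s)\le C\beta^{-1/2}\log\Lambda+4600\,\beta^2T=O(\ell^{9/10}\log\ell)<\log H.$$

*Step 4: a node falls through.* By (A) and Step 3, at least $M/(2H)\ge\sqrt M$ discs are clean at time $j=\lfloor s_0\rfloor$. A clean disc contains no node of hop count $h$. Let $x\in K_i$ be the point given by (B). It is born after $s_0$. It is born before $t$, because $t-t_p\ge\theta T/2>2$.

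The distance from $x$ to the complement of $K_i$ is at least $\xi_2-\xi_1^2\ge\xi_2-\beta^2/4$. By (4.4) this exceeds $\varphi_{t_x}(x)$. So no node of hop count $h$ is cheapest at $x$. Nor is a node of larger hop count, since $\varphi_{t_x}(x)<1$ in the original units. Thus $h(x)\le h$.

In the original units $x_2\ge\lambda/8$ and $|x|\le\omega$. Hence $|x-z|^2\le1-\lambda/4+\omega^2<1$, which contradicts (4.2). ∎

**Lemma 4.2.** *For every fixed $\gamma>0$, whp no disruptive node is born during $[n^\gamma,2\rho]$.*

*Proof.* Suppose that $u$ is such a node. By Lemma 3.1, all its non-root ancestors are disruptive, and it has at most $5\ell$ ancestors. Apply Lemma 4.1 with $\gamma/2$ repeatedly along the path to the root. This shows that the root is born after time
$$n^\gamma(1-\theta)^{5\ell}=n^\gamma e^{-O(\ell^{3/4})}>n^{\gamma/2},$$
which has probability $o(1)$. ∎

*Proof of Theorem 2.3.* A node with a grandchild has a live child, so it is the root or is disruptive. By Lemma 4.2 it is whp born before time $n^{\gamma/2}$. Whp at most $\alpha^2n^\gamma$ nodes are born by then. ∎

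### 4.2 The Length of the Frontier

Put
$$\tau=n^{\eta^2/40},\qquad r_0=\tau^{-10}.$$
Nodes born by time $\tau$ are *old*, and the others are *young*. We work on the event, which holds whp, that no disruptive node is born after time $\tau/2$ and all hop counts are at most $5\ell$. Let $\Gamma$ be the frontier at time $\tau$.

Let $b\in\Gamma$ lie in the cell of $p$. Call $b$ *regular* if $B(b,4r_0)\subset Q$ and, for every old $q\ne p$ with $|b-q|\le\ell^2$, the number $|b-q|$ is more than $8r_0$ away from every integer. In that case $B(b,4r_0)$ contains no old node and lies in the cell of $p$ at time $\tau$. By the Mecke formula, the irregular points have expected length at most $C\alpha^2\tau^2\ell^4r_0$. So whp their length is at most $\alpha^2/\tau$.

**Lemma 4.3.** *Let $b$ be regular and in the cell of $p$, and let $\psi(x)=|x-p|-1$. Call a young node with $\psi>0$ accepted if it is a child of $p$. Then a young node $x\in B(b,2r_0)$ with $\psi(x)>0$ is accepted if and only if $B(x,\psi(x))$ contains no earlier accepted node. Otherwise its parent is the nearest earlier accepted node.*

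*Moreover, at every time in $[\tau,2\rho]$ the length of the frontier differs from that of $\Gamma$ by at most $\alpha^2/\tau$.*

*Proof.* Put $h=h(p)+1$. Let $x\in B(b,4r_0)$ be a location with $\psi(x)>0$ at which no node has yet been born. We claim that no young node of hop count less than $h$ lowers $f(x)$.

Let $v$ be the first that does. Just before its birth, $f(x)>h\ge h(v)+1$. Just after its birth, $x$ is in its cell, so $|x-v|<1$ by Lemma 3.1(b). But then $v$ is disruptive, a contradiction.

Hence the parent of a young node $x\in B(b,2r_0)$ with $\psi(x)>0$ is either $p$ or a young node of hop count $h$ in $B(x,\psi(x))$. The claim applies to the position of such a node as well, so that node is accepted. The first statement follows.

The claim and continuity give $f_t(b)\ge h$ for all $t\le2\rho$. So all but finitely many regular points stay on the frontier. By Lemma 3.1(b), young nodes add nothing to it. ∎

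*Proof of Theorem 2.2.* The sectors joining the arcs of the frontier to their centres are disjoint and lie in $Q$. Hence $L\le2\alpha^2$.

For the lower bound it suffices, by Lemma 4.3, to consider time $\tau$. We write $f=f_\tau$. Suppose that the cell of $p$ contains $p+\frac54e$ for a unit vector $e$. Then $t_p\le\tau/2$, and by (3.2) the disc $B(p+\frac54e,\frac14)$ is screened during $(\tau/2,\tau)$. By (3.1), the total angular measure of such pairs $(p,e)$ is whp at most $n^{-2}$. This has two consequences.

- The locations at distance at least $2$ from the node of their cell have area $o(1)$. So for every $x\in Q$ there is a node $v$ with non-empty cell, $|v-x|\le3$ and $h(v)\le f(x)+1/2$.
- For every integer $j$, the level set $\{f=j\}$ lies in $\Gamma$ up to length $o(1)$. Indeed, apart from finitely many points, it consists of arcs of integer radius inside cells.

Fix $x\in Q$. It suffices to find frontier of length $c$ in $B(x,20)$. Take $v$ as in the first item. Call $v$ *exposed* if every node of smaller hop count costs at least $h(v)+4$ at $v$.

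Suppose that $v$ is exposed, and let $v'$ be another node of the same hop count. The later of the two preferred its own parent to the earlier one, which forces $|v-v'|\ge2$. So the unit circle about $v$, as far as it lies in $Q$, is in $\Gamma$ up to finitely many points. This gives length at least $\pi/2$.

If $v$ is not exposed, walk from $v$ towards a node that witnesses this. Within distance $5$ we reach a location where $f\le h(v)-1$. The first item gives a node $v'$ near it with $h(v')\le h(v)-1$. If $v'$ is exposed, we are done.

Otherwise the same step gives a location $x'$ with $|x'-v|\le13$ and $f(x')\le h(v)-2$. Since $f(v)=h(v)$, every segment from $x'$ to $Q\cap B(v,1)$ meets $\{f=h(v)-1\}$. It does so at distance at least $1$ from $x'$. These segments fill an angle of at least $c$, so the level set has length at least $c$ there. The second item completes the proof. ∎

### 4.3 The Half-Plane Process

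In this subsection $\Pi$ has unit intensity on $\mathbb R^2\times(0,\infty)$, and $\psi$ is a height function. We label the points with $\psi>0$ as accepted or rejected.

A labelling *obeys the rule* at $x$ if $x$ is accepted exactly when $B(x,\psi(x))$ contains no earlier accepted point. An accepted point $u$ *serves* a location $x$ at time $t$ if it is the nearest accepted point born before $t$ and $|x-u|<\psi(x)$. The *children* of $u$ are the points that it serves at their birth. For $\psi(x)=x_2$, the discs $B(x,\psi(x))$ are horodiscs of the hyperbolic half-plane.

If the rule is obeyed in a disc that contains no accepted point born before time $t$, then the disc is screened up to time $t$. Call a point $x$ born at time $t$ *doomed* if $B(x,\psi(x))$ is certified during $(t/2,t)$, in the sense of the proof of (3.1). A doomed point is rejected, provided that the rule is obeyed in its disc. A point fails to be doomed with probability at most $C\exp(-c(t\psi(x)^2)^{1/4})$.

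The half-plane process has no first point, so we must show that it is well defined.

**Lemma 4.4.** *Let $\psi(x)=x_2$. Almost surely, for every bounded $U\subset\mathbb R^2$ and every $t<\infty$ there is a bounded $U'$ such that all labellings obeying the rule in $U'$ agree on the points born in $U$ by time $t$. The same labels are forced if $\psi$ is replaced by $|x-(0,-\varrho)|-\varrho$ with $\varrho$ large enough.*

*Proof.* A *path* is a sequence of non-doomed points of height at most $2$, each born before its predecessor and lying in its predecessor's disc. We first show that, with probability tending to one as $M\to\infty$, no path leads from $\{|x_1|\le1\}$ to $\{|x_1|>M\}$.

Divide time into $I_0=(0,1]$ and $I_j=(4^{j-1},4^j]$ for $j\ge1$. Put
$$m_j=2^jM,\qquad y_j=2^{-j}m_j^{1/10},\qquad k_j=\lceil m_j^{1/4}\rceil.$$
Consider the region $[-M,M]\times(0,2]$ during $I_j$. The expected number of non-doomed points in it that are higher than $y_j$ is at most $CM4^j\exp(-cm_j^{1/20})$. The expected number of sequences that start in it, stay in $I_j$, and make $k_j$ steps backwards in time of length at most $y_j$ is at most
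$$4M4^j(\pi m_j^{1/5})^{k_j}/k_j!.$$
Both bounds sum over $j$ to $o(1)$. If there are no such points or sequences, a path starting in $\{|x_1|\le1\}$ travels at most $\sum_jk_jy_j\le CM^{7/20}<M-1$.

Fix a large integer $M$. For small $t_0$, with positive probability there is no such path and the box $[-2M-3,2M+3]\times(0,4]$ is empty until time $t_0$. Now insert, before time $t_0$, one point uniformly within distance $1/100$ of $(2j,1)$ for each $|j|\le M$. The new law is absolutely continuous with respect to the old one. Doomed points of height at most $2$ stay doomed, as their rectangles $P$ lie below height $1/8$.

So the following event $E$ has positive probability: until time $t_0$ the box contains exactly such a row, and all paths from $\{|x_1|\le1\}$ stay in $\{|x_1|\le M+2\}$.

On $E$, the rule forces the row to be accepted. Every later point with $|x_1|\le2M$ and $x_2\ge2$ has a point of the row in its disc, so it is rejected. We can now compute the label of any point in $[-1,1]\times(0,2]$ by applying the rule recursively. The recursion stops at doomed points and at points higher than $2$, all of which are rejected. It stays in a bounded region, and so it terminates.

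The map $(x,t)\mapsto(2x,t/4)$ preserves the rule and acts ergodically on $\Pi$. Hence almost surely rescaled copies of $E$ occur at arbitrarily large scales. This proves the first statement. Each computation uses finitely many inequalities, which are almost surely strict, and this gives the second. ∎

Thus there is almost surely a unique labelling that obeys the rule everywhere for $\psi(x)=x_2$. Add to $\Pi$ a point $v=(0,y)$ born at time $t$. By the Mecke formula and translation invariance, Lemma 4.4 remains true for almost all $(y,t)$. Let $V$ be the set of locations that $v$ serves forever, with $V=\emptyset$ if $v$ is rejected. Define
$$\begin{aligned}\kappa_k&=\int_0^\infty\!\!\int_0^k\Pr[v\text{ has at least }k\text{ children by time }k]\,dt\,dy,\\ \kappa&=\int_0^\infty\!\!\int_0^\infty\Pr[\,|V|>1\,]\,dt\,dy.\end{aligned}\tag{4.7}$$
The point $v$ is accepted with probability at least $e^{-\pi ty^2}$. In that case all other accepted points are at distance at least $y/2$ from it, so $V\supset B(v,y/4)$. Hence all these constants are positive.

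We now compare this process with curved ones that have arbitrary boundary conditions. Let $\psi(x)=|x-(0,-\varrho)|-\varrho$ with $\varrho\ge10R$, and let $y\le R$ and $t<k$. We also allow $\varrho=R=\infty$, meaning $\psi(x)=x_2$. A labelling is *admissible* if it obeys the rule in $B(0,2R)$.

Let $\chi^+$ indicate that, for some admissible labelling, $v$ has at least $k$ children in $B(0,R)$ by time $k$. Let $\chi^-$ indicate that this holds for every admissible labelling. Both depend only on the points in $B(0,4R)$.

**Lemma 4.5.**

(a) *We have $\mathbb E\chi^+\le C\exp\big(-c(ty^2)^{1/4}-ct^{1/8}\big)$, which is integrable over $(y,t)\in(0,\infty)^2$.*

(b) *Let $R\to\infty$. For almost all $(y,t)$, the expectations $\mathbb E\chi^\pm$ converge to the integrand of $\kappa_k$ if $k$ is fixed, and to that of $\kappa$ if $k\to\infty$.*

*In particular, all constants in (4.7) are finite and $\kappa_k\to\kappa$.*

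*Proof.* Put $\mu=\max\{y,t^{-1/2}\}$. Let $x\in B(0,R)$ be a location with $\psi(x)\ge2\mu$. Suppose that, in some admissible labelling, $x$ is served at some time after $t$ by a point of height at most $y$. Then the disc of radius $Y=\psi(x)-y$ about $x$ contains no accepted point born before $t$, and its slack is $y/Y$. By (3.1) with $s=c(Y/\mu)^2$, this implies an event that depends only on the points born before $t$ and has probability at most
$$C\exp\big(-c\sqrt{\psi(x)/\mu}\big).\tag{4.8}$$
The bound is trivial for $0<\psi(x)<2\mu$.

Locations served by $v$ satisfy $\psi(x)>|x-v|$. Integrating (4.8), we see that the points born by time $k$ at distance at least $D$ from $v$ that are children of $v$ in some admissible labelling have expected number at most
$$Ck\mu^2\exp\big(-c\sqrt{D/\mu}\big).\tag{4.9}$$

(a) If $t\le1$ or $y\ge t^{-1/4}$, use that $v$ must not be doomed. Otherwise $\mu\le t^{-1/4}$. The disc $B(v,1/10)$ receives $k/2$ points by time $k$ with probability at most $e^{-ck}\le e^{-ct}$. By (4.9) and Markov's inequality, $v$ has $k/2$ children outside this disc with probability at most $C\exp(-ct^{1/8})$.

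(b) For fixed $k$, Lemma 4.4 shows that the children within distance $D$ of $v$ are eventually the same as in the half-plane, for all admissible labellings. By (4.9), the other children can be neglected as $D\to\infty$.

Now let $k\to\infty$. Fix $D$ and a time $K>t$. By Lemma 4.4, the set $S$ of locations in $B(v,D)$ that $v$ serves at time $K$ is eventually the same for all admissible labellings. Its area converges to the corresponding area in the half-plane.

Every child of $v$ born in $B(v,D)$ after time $K$ lies in $S$. Conversely, a point born in $S$ after time $K$ is a child of $v$ unless it is served by a point born after $K$. For a fixed location $x\in B(v,D)$ with $x_2>0$, we bound the probability that this ever happens in some admissible labelling.

- For servers of height at most $K^{-1/4}$, the bound (4.8) gives $C\exp(-c\sqrt{\psi(x)}\,K^{1/8})$.
- A higher server is a non-doomed point in a fixed bounded region. The expected number of these is $O\big(\int_K^\infty\exp(-c(sK^{-1/2})^{1/4})\,ds\big)$.

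Both bounds tend to $0$ as $K\to\infty$. So the expected number of exceptional points, divided by $k$, tends to $0$ when first $R,k\to\infty$ and then $K\to\infty$.

Apply the law of large numbers to the points born in $S$ during $(K,k]$. Then let $K\to\infty$ and $D\to\infty$, using (4.9). It follows that the number of children of $v$, divided by $k$, converges in probability to $|V|$, uniformly over admissible labellings. All limit points of $\mathbb E\chi^\pm$ therefore lie between $\Pr[|V|>1]$ and $\Pr[|V|\ge1]$.

By (a), this gives $\kappa<\infty$. By scaling, $\iint\Pr[|V|>a]\,dt\,dy=\kappa a^{-1/2}$, which is continuous in $a$. Hence $\Pr[|V|=1]=0$ for almost all $(y,t)$, and (b) follows. The last assertion is dominated convergence in the case $\varrho=R=\infty$. ∎

### 4.4 The Degree Sequence

*Proof of Theorem 2.1.* Let $t_0=(1\pm n^{-1/3})\rho$ and $k\le\rho^{1-\eta}$. We count the nodes that have at least $k$ children at time $t_0$. Put
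$$r=\sqrt{k/(t_0-\tau)}\le2n^{-\eta^2}.$$
By Theorem 2.2 and Lemma 4.3, the count that we are aiming for is $(1+o(1))\kappa_kL/r$, which is of order $\alpha^2/r$.

*Negligible nodes.* Whp only $O(\alpha^2\tau^{30})=o(\alpha^2/r)$ nodes are born before time $\tau^{30}$, and we discard them.

Let $v$ be a later node with at least $k$ children. It is live, so its parent $p$ is old. The segment $[p,v]$ lies in the cell of $p$ at time $\tau$. It therefore crosses $\Gamma$ at a point $b$, which we call the *foot* of $v$.

By Lemma 3.3, $\delta(v)\le\varepsilon(t_v)$, and the children of $v$ lie within distance $\ell^5t_v^{-1/2}$ of $v$. By a Chernoff bound, whp every node $v$ has at most $C\rho\ell^{10}/t_v$ nodes within that distance. Hence $t_v\le\ell^{11}/r^2$, and $(\delta(v),t_v)$ lies in
$$\mathcal D=\big\{(\delta,t):\ \tau^{30}\le t\le\min\{t_0,\ell^{11}/r^2\},\ 0<\delta\le\varepsilon(t)\big\}.$$
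This set has area at most $\ell^8/r$.

Condition on the old nodes. The expected number of points with an irregular foot and with parameters in $\mathcal D$ is at most $2\alpha^2\ell^8/(\tau r)$. By Markov's inequality, these points are negligible too.

*The main term.* Let $v$ have a regular foot $b$ and parameters in $\mathcal D$. Since $\ell^5\tau^{-15}=o(r_0)$, the node $v$ and its children lie in $B(b,r_0)$. Move $b$ to the origin and rotate so that $p$ lies below it. Divide lengths by $r$, and replace each time $t$ by $(t-\tau)r^2$.

We are now in the setting of Lemma 4.5, with $\varrho=1/r$, $R=r_0/r\to\infty$ and final time $k$. By Lemma 4.3, the labelling given by the tree is admissible. So the number of remaining nodes with at least $k$ children lies between $S^-$ and $S^+$, where $S^\pm$ is the sum of $\chi^\pm$ over all young points with a regular foot and parameters in $\mathcal D$.

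The rescaled set $\mathcal D$ eventually contains each fixed $(y,t)$ with $t<k$. Apply the Mecke formula, Lemma 4.5 and dominated convergence. Writing $L'$ for the length of the regular part of $\Gamma$, we get
$$\mathbb E[S^\pm\mid\text{old nodes}]=(1+o(1))\,\kappa_kL'/r.$$
This is uniform in $k$, because every sequence $k(n)$ has a subsequence that is constant or tends to infinity. Moreover $L'=(1+o(1))L$ whp.

*Concentration.* Cut the unit circles about the old nodes into arcs of length between $r_0/2$ and $r_0$, and split $S^\pm$ according to the arc that contains the foot. The term of an arc depends only on the points within distance $4r_0$ of its regular part, and these all lie in one cell at time $\tau$. So each term is independent of all but $O(1)$ others.

The term of an arc whose regular part has length $l$ is at most a Poisson variable of mean $2l\ell^8/r$. Hence
$$\operatorname{Var}[S^\pm\mid\text{old nodes}]\le C\alpha^2r_0\ell^{16}/r^2.$$
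By Chebyshev's inequality, $S^\pm$ differs from its conditional mean by more than $\alpha^2/(\ell r)$ with probability $n^{-\Omega(1)}$.

The failure probabilities that depend on $k$ are all $n^{-\Omega(1)}$. We can therefore take a union bound over both values of $t_0$ and over a grid of $O(\ell^2)$ values of $k$. The grid contains all $k\le\ell$ and has ratios $1+O(1/\ell)$ thereafter. The count is monotone in time and in $k$, and $\kappa_k$ converges to a positive limit. The estimate thus extends to the tree on exactly $n$ nodes and to all $k\le\rho^{1-\eta}$. ∎
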